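\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\heading}[1]{\bigskip\noindent{\large\bf #1}\par\nopagebreak\medskip}

\begin{document}

\begin{center}
{\bf COUNTING THE BOUND STATES OF A CENTRAL POTENTIAL\\
IN TWO SPATIAL DIMENSIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of the bound of Chadan, Khuri, Martin and Wu on the total number of bound states of a central potential in the plane. We first show that the number of one-dimensional bound states below a given energy is controlled by the decrease of a single auxiliary function. One application of this inequality disposes of zero angular momentum, and the other angular momenta form a telescoping sum. The only tools are the inequalities of Schwarz and Bessel and one Fourier integral. The bound comes out with the optimal coefficient $1$ in place of $2/\sqrt3$.
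\end{abstract}

\heading{I. Introduction}

In $d\ge3$ dimensions the number $N$ of bound states of $-\Delta+V$ is at most a constant times $\int (V^-)^{d/2}$, where $V=V^+-V^-$ is the decomposition into positive and negative parts \cite{CLR}. No such bound holds in the plane, where an attractive potential binds however weak it is \cite{Simon}. For a central potential $V(r)$, Chadan, Khuri, Martin and Wu \cite[Eq.~(43)]{CKMW} found a substitute which is linear in the potential. With
\[
M=\int_0^\infty rV^-(r)\,dr\ ,\qquad
I(R)=\int_0^\infty rV^-(r)\Big|\ln\frac rR\Big|\,dr\ ,
\]
their result is
\begin{equation}\label{old}
N<1+I(R)+\frac{2}{\sqrt3}\,M\qquad\text{for every }R>0\ .
\end{equation}

Their proof has two separate parts. For angular momentum $m=0$ they count nodes and apply Bargmann's bound \cite{Bargmann} on two half-lines. For $m\ne0$, following Glaser, Grosse and Martin \cite{GGM}, they use Regge trajectories to pass to the sum of the square roots of the binding energies of a one-dimensional problem. This sum is estimated by the sharp Lieb--Thirring inequality of Hundertmark, Lieb and Thomas \cite{HLT}. Laptev and Solomyak \cite{LS}, building on \cite{Laptev}, did without the trajectories and removed the factor $2/\sqrt3$, but they too quote \cite{Bargmann} and \cite{HLT}.

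The main difficulty lies in the inequality of \cite{HLT}. The shortest proof of it that we know is that of Hundertmark, Laptev and Weidl \cite{HLW}. It identifies each binding energy with an ordered eigenvalue of a different compact operator, by the Birman--Schwinger principle \cite{BS}. It then compares partial sums of these eigenvalues by Ky Fan's inequality, makes an induction over the bound states, and evaluates a trace.

In this paper we count the states directly, with one inequality for all $m$ and without computing or comparing any eigenvalues. We prove that, for every central potential with $V^+$ locally integrable, $0<M<\infty$ and $I(R)<\infty$,
\begin{equation}\label{new}
N<1+J+M\ ,
\end{equation}
where
\[
J=\frac1{2M}\int_0^\infty\!\!\int_0^\infty rV^-(r)\,r'V^-(r')\Big|\ln\frac r{r'}\Big|\,dr\,dr'\ .
\]
The triangle inequality gives $J\le I(R)$, so (\ref{new}) implies (\ref{old}). In the excluded cases (\ref{old}) is trivial: $N=0$ if $M=0$, and the right-hand side is infinite if $M$ or $I(R)$ is.

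The term $1+J$ is the $m=0$ bound of Newton and Set\^o \cite{NS}, so (\ref{new}) can also be assembled from \cite{NS} and \cite{LS}. Our contribution is the proof. It borrows the kernel $e^{-\kappa|x-y|}$ from \cite{HLT}, and the averaging of phases over a Cauchy distribution from \cite{HLW}. What we add is the function $T$ of Eq.~(\ref{T}) and the counting inequality (\ref{key}).

That inequality is proved in section II, and (\ref{new}) is deduced from it in section III. Section IV contains some remarks. The Appendix recalls the standard facts behind the separation of variables.

\heading{II. A counting inequality in one dimension}

Let $U\ge0$ be integrable on the line, with $\int U\,dx=M>0$. For $\kappa\ge0$ put
\[
h_\kappa(\phi)=\int\big(|\phi'|^2+\kappa^2|\phi|^2-U|\phi|^2\big)\,dx\ .
\]
Call a subspace of $C_0^\infty(\R)$ {\it negative} for $h_\kappa$ if $h_\kappa(\phi)<0$ for all its non-zero elements, and let $n(\kappa)$ be the supremum of the dimensions of such subspaces. This is the number of bound states of $-d^2/dx^2-U$ below $-\kappa^2$.

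We work in the complex space $L^2(U\,dx)$, with scalar product $(f,g)=\int\bar fg\,U\,dx$. Define
\[
Q_\kappa(f)=\iint U(x)\overline{f(x)}\;e^{-\kappa|x-y|}\;U(y)f(y)\,dx\,dy\ .
\]
The integral converges absolutely, because $Uf$ is integrable. Letting $\F$ run over all finite orthonormal families, of any size, we set
\begin{equation}\label{T}
S_\kappa(\F)=\sum_{f\in\F}\big[\,Q_\kappa(f)-2\kappa\,\big]\ ,\qquad
T(\kappa)=\sup_{\F}S_\kappa(\F)\ .
\end{equation}
The empty family is allowed. Since $Q_0(f)=|(1,f)|^2$ and $(1,1)=M$, the empty family and Bessel's inequality give, respectively,
\begin{equation}\label{ends}
T(\kappa)\ge0\ ,\qquad T(0)\le M\ .
\end{equation}

We claim that
\begin{equation}\label{key}
T(b)+2(b-a)\,n(b)\le T(a)\qquad\text{for }0\le a<b\ .
\end{equation}
The proof has three steps, and uses the formula
\begin{equation}\label{cauchy}
e^{-\kappa|x|}=\int e^{ipx}c_\kappa(p)\,dp\ ,\qquad
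c_\kappa(p)=\frac{\kappa}{\pi(p^2+\kappa^2)}\ ,\qquad\kappa>0\ ,
\end{equation}
in which $c_\kappa$ is a probability density.

\medskip
(i) {\it If $\phi\in C_0^\infty(\R)$, $(\phi,\phi)=1$ and $h_b(\phi)<0$, then $Q_b(\phi)\ge2b$.} Write $\hat g(p)=\int e^{-ipx}g(x)\,dx$. Parseval's formula, the Schwarz inequality and (\ref{cauchy}) give
\begin{align*}
1=\Big|\int\overline{\hat\phi}\;\widehat{U\phi}\;\frac{dp}{2\pi}\Big|^2
&\le\int(p^2+b^2)|\hat\phi|^2\,\frac{dp}{2\pi}\ \int\frac{|\widehat{U\phi}|^2}{p^2+b^2}\,\frac{dp}{2\pi}\\
&=\big[1+h_b(\phi)\big]\,\frac{Q_b(\phi)}{2b}\ \le\ \frac{Q_b(\phi)}{2b}\ .
\end{align*}

(ii) {\it Enlarging a family.} Take any $\F$, and any negative subspace $E$ for $h_b$, of finite dimension $d$. If $\F$ has fewer than $d$ members, some non-zero $\phi\in E$ is orthogonal to all of them. Since $h_b(\phi)<0$ forces $(\phi,\phi)>0$, we can normalize $\phi$ and add it to $\F$. By (i) this does not decrease $S_b$. Repeating as long as necessary, we obtain an orthonormal family $\F'$ with $k\ge d$ members and $S_b(\F')\ge S_b(\F)$.

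\medskip
(iii) {\it Passing from $b$ to $a$.} Write $e^{-b|x-y|}=e^{-a|x-y|}\,e^{-(b-a)|x-y|}$ and apply (\ref{cauchy}) to the last factor. This gives
\[
Q_b(f)=\int Q_a(e^{-ipx}f)\,c_{b-a}(p)\,dp\ .
\]
For every $p$ the family $e^{-ipx}\F'$ is orthonormal. Summing over $f\in\F'$, we therefore find
\[
S_b(\F)+2(b-a)\,d\ \le\ S_b(\F')+2(b-a)\,k
=\int S_a(e^{-ipx}\F')\,c_{b-a}(p)\,dp\ \le\ T(a)\ .
\]
The supremum over $\F$ and $E$ yields (\ref{key}). The case $a=0$ shows that $T(b)$ and $n(b)$ are finite.

\heading{III. The total number of bound states in the plane}

Dropping $V^+$ can only increase $N$. We put
\[
x=\ln r\ ,\qquad U(x)=r^2V^-(r)\ ,
\]
so that $U\,dx=rV^-dr$. Then $\int U\,dx=M$ and $\iint|x-y|U(x)U(y)\,dx\,dy=2MJ$. For $\psi=\sum_m\phi_m(x)e^{im\theta}$ we have
\begin{equation}\label{sep}
\int_{\R^2}\big(|\nabla\psi|^2-V^-|\psi|^2\big)=2\pi\sum_{m\in\mathbb{Z}}h_{|m|}(\phi_m)\ ,
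\end{equation}
and hence (see the Appendix)
\begin{equation}\label{waves}
N\le n(0)+2\sum_{m\ge1}n(m)\ .
\end{equation}

For $m\ge1$ we take $a=m-1$ and $b=m$ in (\ref{key}), and get $2n(m)\le T(m-1)-T(m)$. The sum telescopes, and by (\ref{ends})
\begin{equation}\label{nonzero}
2\sum_{m\ge1}n(m)\le T(0)\le M\ .
\end{equation}

For $m=0$ we use the family whose only member is the constant $M^{-1/2}$. As $e^{-t}>1-t$ for $t>0$, it shows that for every $b>0$
\[
T(b)\ge\frac1M\iint e^{-b|x-y|}U(x)U(y)\,dx\,dy-2b>M-2bJ-2b\ .
\]
Now (\ref{key}) with $a=0$ gives $2b\,n(b)\le M-T(b)<2b(1+J)$, that is, $n(b)<1+J$. A finite-dimensional subspace which is negative for $h_0$ remains negative for $h_b$ when $b$ is small. Therefore
\begin{equation}\label{zero}
n(0)<1+J\ .
\end{equation}

Inserting (\ref{nonzero}) and (\ref{zero}) in (\ref{waves}), we obtain (\ref{new}), and with it (\ref{old}). The proof is complete.

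\heading{IV. Remarks on the bound and on the method}

The bound (\ref{new}) can be approached as closely as one wishes by a thin attractive ring. Let $\ell\ge1$ be an integer and $g>2\ell$, and take $U=g/\varepsilon$ on $(0,\varepsilon)$ and $U=0$ elsewhere. As $\varepsilon\to0$ we have $h_\ell(e^{-\ell|x|})\to2\ell-g<0$. For small $\varepsilon$, then, each wave with $|m|\le\ell$ has a bound state, and $N\ge1+2\ell$. The right-hand side of (\ref{new}) is $1+g\varepsilon/6+g$, and $g$ may be arbitrarily close to $2\ell$. Since $\ell$ is arbitrary, the coefficient of $M$ cannot be lowered.

For a non-central potential, (\ref{new}) holds with $V^-(r)$ replaced by $\sup_\theta V^-(r,\theta)$, by the same monotonicity argument as in \cite{CKMW}. We do not address the finer non-central bound conjectured there.

The inequality of \cite{HLT}, which we have not used, is a by-product. Steps of length $\delta$ in (\ref{key}) give $2\delta\sum_{m\ge1}n(m\delta)\le M$. In the limit $\delta\to0$ this becomes
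\[
\sum_j|E_j|^{1/2}=\int_0^\infty n(\kappa)\,d\kappa\le\frac12\int U\,dx\ ,
\]
where the $E_j$ are the bound state energies of $-d^2/dx^2-U$.

Finally, we indicate how the argument is related to that of \cite{HLT,HLW}. If $L_\kappa$ is the operator with quadratic form $Q_\kappa$, then $T(\kappa)$ is the trace of the positive part of $L_\kappa-2\kappa$. Traces of this kind are a classical alternative to partial sums of eigenvalues in the theory of majorization \cite{Bhatia}. Step (i) is the elementary half of the Birman--Schwinger principle, and step (iii) uses the averaging of \cite{HLW}. The saving comes from letting the threshold $2\kappa$ move together with the kernel. The number of bound states is then bounded by a difference quotient of $T$, and no operator has to be diagonalized. The initial slope of $T$ gives the Newton--Set\^o bound, and its total decrease accounts for all the other waves.

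\bigskip
\begin{center}
{\large\bf Appendix}\\[2mm]
{\large\bf The variational count and the separation of variables}
\end{center}

The following facts are standard and are common to all proofs of (\ref{old}). We include them for completeness.

For $\psi\in C_0^\infty(\R^2)$, the Schwarz inequality along rays gives
\[
\int|\psi(r,\theta)-\psi(s,\theta)|^2d\theta\le\Big|\ln\frac rs\Big|\int_{\R^2}|\nabla\psi|^2\ .
\]
Averaging over $1<s<2$, we get $\int|\psi(r,\theta)|^2d\theta\le C(1+|\ln r|)\|\psi\|_{H^1}^2$. Now $V^-$ is the sum of a bounded function and a radial function whose integral against $(1+|\ln r|)\,r\,dr$ is arbitrarily small. The left-hand side of (\ref{sep}) is therefore a closed, semibounded form on $H^1(\R^2)$, and it defines $-\Delta-V^-$. The space $C_0^\infty(\R^2\setminus\{0\})$ is dense in $H^1(\R^2)$. By the min-max principle, $N$ is at most the supremum of the dimensions of its subspaces on which (\ref{sep}) is negative definite. For $\psi$ in this space, each $\phi_m$ belongs to $C_0^\infty(\R)$.

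By (\ref{nonzero}) and (\ref{zero}), whose proofs do not use (\ref{waves}), the number $D=n(0)+2\sum_{m\ge1}n(m)$ is finite. For each $m$ choose a negative subspace $E_m$ for $h_{|m|}$, of dimension $n(|m|)$. If $\phi_m$ is orthogonal to $E_m$ with respect to the form $h_{|m|}$, then $h_{|m|}(\phi_m)\ge0$, since otherwise $E_m$ could be enlarged. Thus $D$ linear conditions on $\psi$ make (\ref{sep}) non-negative. Every subspace of dimension greater than $D$ contains a non-zero $\psi$ satisfying them, and (\ref{waves}) follows.

\end{document}
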